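# Exact Counting of Dark-Bright Solitons Generated by Matter-Wave Interference in Multicomponent Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many dark-bright solitons are created when two separated condensates interfere across a gap that holds a bright pulse. The setting is the repulsive Manakov model with any number of components. For an arbitrary pulse and phase difference, the soliton number is given exactly by a quantization rule on the real axis that involves only the transmission amplitude of the isolated pulse. The rule yields the multicomponent counterparts of the Zakharov-Shabat width thresholds. It shows that a gap of width $W$ in a background of amplitude $u$ produces at least $uW/\pi$ solitons whatever the pulse, and that this rate, half of the single-component one, is optimal. The count need not be monotonic in either the separation or the bright amplitude. We extend the analysis to Gaussian tails and to condensates of arbitrary profile, and we derive the soliton numbers of four previously simulated configurations.

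## I. Introduction

A dark soliton in one component of a repulsive Bose-Einstein condensate (BEC) can bind atoms of another component. The resulting dark-bright (DB) solitons [1] have been observed individually [2] and in trains [3], and so have their dark-dark-bright (DDB) and dark-bright-bright (DBB) relatives [4]. A convenient way to make solitons is to let two separated condensates interfere [5]. For one component, Zakharov and Shabat [6] found the separations at which each new pair of dark solitons appears; see also Refs. [7,8].

Romero-Ros, Katsimiga, Kevrekidis and Schmelcher [9] carried this scheme over to mixtures. They combined an inverted rectangular pulse (IRP) in the dark components with a Gaussian in the bright ones, and found numerically that the width of the IRP controls the number of solitons. They left open the multicomponent version of the criteria of Ref. [6].

The closest later work is Ref. [10]. It computes the scattering coefficient of two-component, piecewise constant data from the inverse scattering theory of Refs. [11,12], and follows its complex zeros over a range of parameters. There the bright height is at most the background amplitude, and the soliton number is found to grow with the width and to fall with the bright height. To our knowledge, no counting formula has been available, even for a rectangular pulse in an otherwise empty gap. The difficulty is that DB solitons correspond to non-real values of the spectral parameter, so the oscillation arguments of the scalar problem do not apply.

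Here we give such a formula for every integrable bright pulse in the gap and any number of components. It leads to exact thresholds, an optimal lower bound, and a wide-pulse law. Both trends just mentioned turn out to fail in general.

Two of our tools are classical. One is the monotonicity of the phase of a Hermite-Biehler function [13]. The other is the counting of the roots of a two-term characteristic equation through the points where the two terms have equal modulus, which is familiar from delay equations [14]. The wide-pulse law is a vector counterpart of the scalar Bohr-Sommerfeld estimates of Ref. [15].

Section II introduces the model and the scattering problem. Section III contains the results and their proofs, and Sec. IV discusses their scope.

## II. Models and setups

### A. Equations of motion

We consider the homogeneous $n$-component system

$$i\partial_t\Psi=-\tfrac12\partial_x^2\Psi+\|\Psi\|^2\Psi,\qquad \Psi\in\mathbb C^n .\tag{1}$$

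The initial state $q(x)=\Psi(x,0)$ tends to $q_-=ue_1$ as $x\to-\infty$ and to $q_+=ue^{i\theta}e_1$ as $x\to+\infty$. We set $u=1$ by rescaling $x\to ux$, $t\to u^2t$, $\Psi\to\Psi/u$, and assume that $(1+|x|)\|q-q_\pm\|$ is integrable on the respective half-lines.

The scattering problem for $\phi=(f,g)^T\in\mathbb C\times\mathbb C^n$ is $\phi'=X\phi$, that is,

$$f'=-ikf+q^\dagger g,\qquad g'=ikg+qf .\tag{2}$$

It implies

$$(|f|^2-\|g\|^2)'=2\,\mathrm{Im}\,k\;(|f|^2+\|g\|^2).\tag{3}$$

We use the uniformization $k=(z+z^{-1})/2$, $\lambda=(z-z^{-1})/2$, with $\mathrm{Im}\,z\ge0$.

### B. Prior analytical considerations and initial state preparation

Let $\phi$ be the solution of Eq. (2) for which $\mu_-=\phi e^{i\lambda x}\to(z,iq_-)^T$ as $x\to-\infty$. Let $\psi$ be the row solution of $\psi'=-\psi X$ for which $\mu_+=\psi e^{-i\lambda x}\to(z,iq_+^\dagger)$ as $x\to+\infty$. The product $\mathcal D(z)=\psi\phi$ does not depend on $x$. It equals $(z^2-1)a_{11}(z)$, where $a_{11}$ is the analytic, time-independent scattering coefficient of Refs. [11,12,16].

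A zero of $a_{11}$ on the upper unit semicircle describes a dark soliton. A zero $z$ in the half-disc

$$U=\{|z|<1,\ \mathrm{Im}\,z>0\}$$

describes a DB soliton of speed $|\mathrm{Re}\,z|$ and inverse width $\mathrm{Im}\,z$ [10,12]. As in Ref. [10], **the soliton number $N$ is the number of zeros of $\mathcal D$ in $\mathrm{Im}\,z>0$**, counted with multiplicity.

We need quantitative forms of some standard facts. The function $\mu_-$ solves a Volterra equation with kernel $K(x-y)V(y)$, where $V=X-X(-\infty)$ has norm $\|q-q_-\|$. On the bright components $K(t)=e^{izt}$. On $(f,g_1)$, in terms of Pauli matrices,

$$K(t)=e^{i\lambda t}\Big[e^{\pm i\lambda t\sigma_3}+\frac{\sin\lambda t}{\lambda}\,(\sigma_1-iz^{\pm1}\sigma_3)\Big].$$

Taking the upper sign for $|z|\le1$ and the lower sign otherwise gives $\|K(t)\|\le1+2t$. Iteration then yields

$$\|\mu_-(x)-\mu_-(-\infty)\|\le\sqrt{1+|z|^2}\,(e^{\tau_-}-1),\qquad \tau_-=\int_{-\infty}^x(1+2|y-x|)\|q-q_-\|\,dy,\tag{4}$$

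and the mirror estimate for $\mu_+$.

Hence $\mu_\pm$ are analytic in $\mathrm{Im}\,z>0$ and continuous up to the real axis. If $q-q_\pm$ decays exponentially, they are also analytic near every real $z\neq0$. As $z\to0$ or $\infty$, the first iterate is $o(\sqrt{1+|z|^2})$ by the Riemann-Lebesgue lemma, and therefore so is the left side of Eq. (4). In particular $\mathcal D(0)=-e^{-i\theta}$ and $\mathcal D/z^2\to1$ at infinity. If $\mathcal D$ has no real zeros, the argument principle gives

$$N=\text{winding number of }\mathcal D(z)/(z+i)^2\text{ along the real line}.\tag{5}$$

Our basic initial state is an IRP of width $W=2a$ containing a bright pulse:

$$q=e_1\ \ (x<-a),\qquad q=p(x)\ \ (|x|<a),\qquad q=e^{i\theta}e_1\ \ (x>a).\tag{6}$$

Here $p\perp e_1$ is any integrable vector function, supported in an interval of length $b\le W$. For $p=0$, the $m$th soliton pair appears when $W$ exceeds $(m-1)\pi/u$ in the in-phase (IP) case $\theta=0$. It appears when $W$ exceeds $(m-\frac12)\pi/u$ in the out-of-phase (OP) case $\theta=\pi$ [6].

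The pulse will enter through a single function. Solve Eq. (2) with $q=p$ on the whole line, starting from $(e^{-ikx},0)$ on the left, and write $f=s(k)e^{-ikx}$ on the right. Thus $1/s$ is the transmission amplitude of the isolated pulse, and

$$s(k)=1+\sum_{j\ge1}\int_{x_1>\dots>x_{2j}}p^\dagger(x_1)p(x_2)\cdots p^\dagger(x_{2j-1})p(x_{2j})\,e^{2ik(x_1-x_2+\dots-x_{2j})}\,dx .\tag{7}$$

This function is entire and does not depend on $W$ or on the position of the pulse. For real $k$ let $\delta(k)$ be the continuous argument of $s(k)$ that vanishes at $\pm\infty$.

**Lemma 1.** We have $1\le|s|\le\cosh\|p\|_1$ for $\mathrm{Im}\,k\ge0$, and $|se^{-2ikb}|\le\cosh\|p\|_1$ for $\mathrm{Im}\,k\le0$. Moreover, $\delta'(k)\le b$.

*Proof.* The upper bounds follow from Eq. (7), since the alternating sum lies in $[0,b]$. For $\mathrm{Im}\,k\ge0$, Eq. (3) gives $|f|^2-\|g\|^2\ge e^{2x\,\mathrm{Im}\,k}$, so $|s|\ge1$.

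The function $e^{2ikb}s(k^*)^*/s(k)$ is therefore analytic and bounded in the upper half-plane, and unimodular on the real axis. By the Phragmén-Lindelöf principle its modulus is at most one. By the Cauchy-Riemann equations its boundary phase $2(kb-\delta)$ is nondecreasing. ∎

For real $k$, the transfer matrix $T$ of Eq. (2) across the pulse belongs to $U(1,n)$. Its norm is $|s|+\sqrt{|s|^2-1}$, and

$$|s|\le\|T\|=\|T^{-1}\|\le\min\{2|s|,\,e^{\|p\|_1}\}.\tag{8}$$

## III. Analytical results and discussion

### A. The counting rule and the width thresholds

The boundary of $U$, with the origin removed, is parametrized by real $k$:

$$z(k)=k+i\sqrt{1-k^2}\quad(|k|\le1),\qquad z(k)=k-\mathrm{sgn}(k)\sqrt{k^2-1}\quad(|k|\ge1).$$

With $\arg z(k)\in[0,\pi]$, define

$$R(k)=|z(k)|^2|s(k)|,\qquad \Theta(k)=2kW-\delta(k)-2\arg z(k),\qquad \Sigma=(-1,1)\cup\{k:R(k)>1\}.\tag{9}$$

By Lemma 1, $\Theta$ is strictly increasing, with $\Theta'\ge2W-b$ for $k\ne\pm1$. Call a real $k$ a *crossing* if $\Theta(k)\in\theta+2\pi\mathbb Z$.

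**Theorem 1 (counting rule).** For the state (6), the number of DB solitons equals the number of crossings with $R(k)>1$. The number of purely dark solitons equals the number of crossings in $(-1,1)$ with $R(k)=1$. In total,

$$\boxed{N=\#\{k\in\Sigma:\ \Theta(k)\in\theta+2\pi\mathbb Z\}.}\tag{10}$$

*Proof.* We have $\phi(-a)=(z,ie_1)^Te^{i\lambda a}$ and $\psi(a)=(z,ie^{-i\theta}e_1^T)e^{i\lambda a}$. Inside the gap $g_1$ decouples and acquires the factor $e^{ikW}$. The bright components start from zero, so $f$ acquires the factor $s(k)e^{-ikW}$. Hence

$$\mathcal D(z)=e^{iWz}\big[F(z)-e^{-i\theta}\big],\qquad F(z)=z^2s(k)e^{-2ikW}.\tag{11}$$

For a rectangular pulse this is, up to conventions, the empty-box case of Eq. (20) in Ref. [10].

For $|z|>1$ and $\mathrm{Im}\,z>0$ we have $\mathrm{Im}\,k>0$. Then $|F|>1$, and there are no zeros. In $U$ we have $\mathrm{Im}\,k<0$ and $|F|\le|z|^2\cosh\|p\|_1$, so $F$ is continuous on $\overline U$ with $F(0)=0$. On the boundary,

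$$F(z(k))=R(k)e^{-i\Theta(k)}.$$

The zeros on the open semicircle are thus the crossings in $(-1,1)$ with $R=1$.

Now traverse $\partial U$ counterclockwise. The parameter $k$ decreases, so $\arg F$ increases strictly on the whole boundary away from the origin. Since $R\to0$ as $|k|\to\infty$, only finitely many crossings have $R\ge\frac12$.

Take $\rho>1$ close to one. The winding number of $F(\partial U)$ about $\rho e^{-i\theta}$ is the signed number of intersections with the ray $\{te^{-i\theta}:t>\rho\}$. Every intersection counts positively. So $F-\rho e^{-i\theta}$ has as many zeros in $U$ as there are crossings with $R>1$.

It remains to let $\rho\downarrow1$. Interior zeros of $F-e^{-i\theta}$ persist under this perturbation, by Hurwitz's theorem, and we claim that boundary zeros move out of $\overline U$.

- At a boundary zero $z_0\ne\pm1$, the tangential derivative of $\arg F$ is positive. Hence so is the outward normal derivative of $\log|F|$. The zero is simple, and its displacement $(F/F')\log\rho+O(\log^2\rho)$ points outward.
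- At $z_0=\pm1$ we have $dk/dz=0$, so $F'/F=2/z_0$ and the zero moves to $|z|>1$.

Thus the count for $\rho>1$ is the number of zeros of $F-e^{-i\theta}$ in $U$. Equation (10) follows because $R=|s|\ge1$ on $(-1,1)$. ∎

No genericity assumption was needed, so the rule also holds exactly at a threshold. By Eq. (11), moving the pulse within the gap changes none of the zeros, and hence none of the soliton amplitudes or velocities.

The set $\Sigma$ does not depend on $W$ or $\theta$. It is a finite union of bounded open intervals $(k_j^-,k_j^+)$, which we call bands. Indeed, $z^4|s|^2-1$ is real-analytic for real $z\neq0$ and tends to $-1$ at the origin. Equation (10) becomes

$$N=\sum_j\left(\Big\lceil\frac{\Theta(k_j^+)-\theta}{2\pi}\Big\rceil-\Big\lfloor\frac{\Theta(k_j^-)-\theta}{2\pi}\Big\rfloor-1\right).\tag{12}$$

Each band edge $k_j$ therefore generates a sequence of thresholds with the exact spacing $\pi/|k_j|$.

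Suppose that $p$ is real, so that $R$ is even and $\delta$ is odd, and that $\Sigma$ is a single band $(-k_*,k_*)$. Put $\delta_*=\delta(k_*)$ and $y=(2k_*W-\delta_*)/2\pi$. Then $N=2\lceil y\rceil$ in the IP case and $N=1+2\lceil y-\frac12\rceil$ in the OP case. Restoring $u$, the $m$th pair is present exactly when $W$ exceeds

$$W_m^{IP}=\frac{(m-1)\pi+\delta_*/2}{k_*},\qquad W_m^{OP}=\frac{(m-\frac12)\pi+\delta_*/2}{k_*},\tag{13}$$

where $k_*\ge u$ solves

$$u^2|s(k_*)|=\Big(k_*+\sqrt{k_*^2-u^2}\Big)^2 .\tag{14}$$

These are the criteria asked for in Ref. [9]. They reduce to those of Ref. [6] for $p=0$, where $k_*=u$ and $\delta_*=0$. At threshold the new zeros lie on the real axis. A pair is thus born infinitely wide, at the speed $k_*-\sqrt{k_*^2-u^2}$, which is subsonic whenever $k_*>u$.

If there are further bands, an edge facing the origin *removes* solitons as $W$ grows. As an example, take a rectangular pulse of height $1$ and length $4\pi$. Then

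$$|s|^2=1+\lambda^{-2}\sin^2(4\pi\lambda),\qquad \lambda=\sqrt{k^2-1}.$$

At $\lambda=\frac14$ we have $|s|=1$, so $R<1$. At $\lambda=\frac38$ we have $|s|^2=73/9>(k+\lambda)^4$, so $R>1$. An edge facing the origin lies in between. Two different edges are crossings simultaneously for only countably many pairs $(W,\theta)$. Hence, for all but countably many $\theta$, the count $N(W)$ decreases at infinitely many widths.

### B. Influence of the bright pulse

We now ask how strongly the pulse can alter the single-component rate $N\approx2W/\pi$.

**Theorem 2.**

(a) Every state (6) satisfies

$$N\ge\lceil(2W-b)/\pi\rceil\ge\lceil W/\pi\rceil .$$

(b) Let $n=2$ and $p(x)=P(x/a)e_2$. Suppose that $P\in C^2[-1,1]$ vanishes at $\pm1$, increases strictly to its maximum $h$, and then decreases strictly. With $H=\max\{1,h\}$,

$$\lim_{W\to\infty}\frac NW=\frac1\pi\Big[H+\frac12\int_{-1}^1\sqrt{H^2-P(y)^2}\,dy\Big].\tag{15}$$

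For a fixed pulse shape, the rate (15) falls from $2/\pi$ as $h$ grows from $0$ to $1$. It then rises linearly without bound. The fewest solitons per unit width are thus produced when the peak bright density equals the background density.

Letting $P$ approach the constant $1$ shows that the constant $1/\pi$ in (a) is optimal. As a check, Ref. [10] finds two pairs for $W=10$ and a rectangular filling of height $1$, which equals the bound $\lceil10/\pi\rceil=4$.

The proof uses an estimate that will also serve in Sec. III D.

**Lemma 2.** Let $p$ be real and scalar, and let $k$ be real. Then

$$|\log s(k)|\le\log\cosh\|p\|_1 .$$

If in addition $p$ is single-lobed (nondecreasing, then nonincreasing) and $0\le p\le h<k$, then

$$|\log s(k)-iI(k)|\le\log\frac{k}{\sqrt{k^2-h^2}},\qquad I(k)=\int\big(k-\sqrt{k^2-p^2}\big)dx .\tag{16}$$

*Proof.* Consider the system

$$y_1'=-i\omega y_1+c^*y_2,\qquad y_2'=i\omega y_2+cy_1,$$

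with real $\omega(x)$ and initial value $(1,0)$. Writing $|y_1|=\cosh r$ and $|y_2|=\sinh r$ gives $|r'|\le|c|$. Thus $|y_2/y_1|\le\tanh\int^x|c|$. Integrating $(\log y_1)'=-i\omega+c^*y_2/y_1$ yields

$$\Big|\log y_1+i\!\int\!\omega\Big|\le\log\cosh\!\int\!|c| .$$

The first claim is the case $\omega=k$, $c=p$.

For the second, let $p$ be smooth and substitute $(f,g)^T=e^{\xi\sigma_2}y$ with $\tanh2\xi=p/k$. This gives the same system with $\omega=\sqrt{k^2-p^2}$ and $c=-i\xi'$. For a single lobe, $\int|c|\le\mathrm{artanh}(h/k)$, which proves Eq. (16). General single lobes follow by approximation in $L^1$. In both cases, continuity from $k=\infty$ identifies the branch of the logarithm. ∎

*Proof of Theorem 2.* (a) By Lemma 1, $\Theta(1)-\Theta(-1)\ge4W-2b+2\pi$. An open interval of length $L$ contains at least $\lceil L/2\pi\rceil-1$ points of $\theta+2\pi\mathbb Z$. Since $(-1,1)\subset\Sigma$, the bound follows.

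(b) For a piece of the pulse occupying an interval of length $\ell$, let $\Phi(k)=k\ell-\delta(k)=-\arg T_{11}$. This phase has three properties.

- It is nonnegative for $k\ge0$, by Lemma 1 and $\Phi(0)=0$.
- It is additive over two adjacent pieces up to an error below $\pi/2$. Indeed, $(T'T)_{11}=T'_{11}T_{11}(1+\varrho)$ with $|\varrho|<1$, and the error vanishes at $k=0$.
- On a piece where $p\le k-\eta$ with fixed $\eta>0$, Lemma 2 gives $\Phi=\int\sqrt{k^2-p^2}\,dx+O(1)$ and $\|T\|=O(1)$.

With $\Phi$ taken over the whole gap, the interval $(-k,k)$ contains $[kW+\Phi(k)]/\pi+O(1)$ crossings.

*Upper bound.* Let $k\ge H+\eta$. In the proof of Lemma 2 we then have $c,\omega'=O(1/a)$ and $c'=O(1/a^2)$, while $\omega$ is bounded below, all uniformly in $k$. Integration by parts shows that $C(x)=\int_{-a}^xce^{-2i\int\omega}$ is $O(1/a)$.

The functions $v_1=y_1e^{i\int\omega}$ and $v_2=y_2e^{-i\int\omega}$ obey $v_2'=C'v_1$, where $v_1$ and $\int|v_1'|$ are bounded. A second integration by parts gives $v_2=O(1/a)$, so $|s|\to1$ uniformly. Hence $\Sigma\subset(-H-\eta,H+\eta)$ for large $a$. Letting $\eta\to0$ bounds $\limsup N/W$ by the right side of Eq. (15).

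*Lower bound.* Fix $0<k_0<H$. We first show that $(-k_0,k_0)\subset\Sigma$ for large $a$. Only $1\le k\le k_0<h$ needs an argument. Split the gap into five pieces.

- On the two outer pieces, where $p\le k-\eta$, we have $\|T\|=O(1)$.
- The two pieces where $k-\eta<p<k$ have total length at most $\epsilon(\eta)a$. By strict monotonicity, $\epsilon(\eta)\to0$ uniformly in $k$. The product of their norms is at most $e^{h\epsilon a}$.
- On the core, where $p\ge k$, take $g=f^*$ and $w_\pm=\mathrm{Re}f\pm\mathrm{Im}f$. Then $w_\pm'=(p\mp k)w_\mp$. Starting from $w_\pm=1$, both stay positive and $(w_+w_-)'\ge2\sqrt{p^2-k^2}\,w_+w_-$. So the core has $\|T\|\ge e^{c_0a}$, with $c_0=\int_{P>k_0}\sqrt{P^2-k_0^2}\,dy>0$.

Choose $\eta$ with $h\epsilon<c_0$. Equation (8) then gives $|s|\to\infty$ uniformly on $[1,k_0]$, which proves the inclusion.

Finally, the three properties of $\Phi$ give, for every small $\eta>0$,

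$$\Phi(k_0)\ge\int_{p\le k_0-\eta}\sqrt{k_0^2-p^2}\,dx-O(1).$$

Letting $a\to\infty$, $\eta\to0$ and $k_0\to H$ completes the proof. ∎

### C. Gaussian pulses and arbitrary condensate profiles

The Gaussians of Ref. [9] extend beyond the gap, and real condensates have soft edges. To handle both, let $q$ agree with a state $q^{\rm box}$ of the form (6) on $[-a,a]$, and set

$$\tau=\int_{|x|>a}\big[1+2(|x|-a)\big]\|q-q^{\rm box}\|\,dx,\qquad M=\inf_{z\in\mathbb R\setminus\{0\}}\frac{|F(z)-e^{-i\theta}|}{2(1+z^2)|s(k)|},$$

where $F$ and $s$ belong to $q^{\rm box}$.

**Theorem 3.**

(a) If $e^\tau-1<M$, then $q$ and $q^{\rm box}$ have the same soliton number.

(b) Let $q$ be the IRP plus a fixed pulse $p\perp e_1$ on the whole line, with $\|p(x)\|\le Ce^{-c|x|}$. Define $s,R,\Theta,\Sigma$ from the untruncated pulse. Call $W$ a threshold if some crossing has $|k|\ge1$ and $R(k)=1$. There are constants $C'$ and $r$ such that Eqs. (10) and (12) hold for all large $W$ whose distance from the thresholds exceeds $C'W\tau^{1/r}$.

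For a Gaussian $\sqrt A\,e^{-\kappa^2(x-X_0)^2/2}$ we have $\tau=O(e^{-\kappa^2(a-|X_0|)^2/2})$. The excluded windows thus shrink faster than exponentially.

*Proof.* (a) Write $\mathcal D=\psi(a)T\phi(-a)$. For real $z$, Eqs. (4) and (8) give

$$|\mathcal D-\mathcal D^{\rm box}|\le2|s|(1+z^2)(e^\tau-1).\tag{17}$$

This is at most a fixed fraction, less than one, of $|\mathcal D^{\rm box}|$. The winding numbers (5) therefore agree.

(b) By Eq. (7), $s$ is analytic for $\mathrm{Im}\,k>-c/2$, and truncating the pulse changes it by $O(\tau)$ on the real axis. As before, $|s|\ge1$ for $\mathrm{Im}\,k\ge0$. Let $F$ and $\mathcal D_\infty$ be given by Eq. (11) with the untruncated $s$. By Eq. (17), $\mathcal D-\mathcal D_\infty=O((1+z^2)\tau)$ for real $z$.

On the real line, $|F|^2-1$ does not depend on $W$. It has finitely many zeros $z_j$, of order at most some $r$. Let $d$ be the distance from $W$ to the thresholds. Then $|F(z_j)-e^{-i\theta}|\ge d$, and $F'=O(W)$ near $z_j$. So $|F-e^{-i\theta}|\ge d/2$ within a distance $c_1d/W$ of $z_j$.

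Elsewhere on the real line, $\big||F|-1\big|\ge c_2(1+z^2)(d/W)^r$. Thus $\mathcal D$ and $\mathcal D_\infty$ have the same winding number (5) once $d>C'W\tau^{1/r}$.

To evaluate it, replace $e^{-i\theta}$ in $\mathcal D_\infty$ by $\rho e^{-i\theta}$, with $\rho<1$ close to one. This does not change the winding number. The new function has no zeros in $\{|z|\ge1,\ \mathrm{Im}\,z\ge0\}$, where $|F|\ge1$, so the contour may be deformed to $\partial U$.

For large $W$, $\Theta$ increases on the compact set $\{R\ge\frac12\}$. As in Theorem 1, the winding number is then the number of crossings with $R>\rho$. Away from thresholds this is the right side of Eq. (10). ∎

For $p=h\,\mathrm{sech}(\kappa x)\,e_2$ everything is explicit. Continuing the formula of Ref. [17] to imaginary amplitude gives

$$s=\frac{\Gamma(w)^2}{\Gamma(w+ih/\kappa)\,\Gamma(w-ih/\kappa)},\quad w=\frac12-\frac{ik}{\kappa},\qquad |s|^2=1+\frac{\sinh^2(\pi h/\kappa)}{\cosh^2(\pi k/\kappa)} .$$

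Here $R$ decreases strictly for $k\ge1$. There is a single band for all $h$ and $\kappa$, and Eqs. (13) and (14) apply in the sense of Theorem 3(b).

The staircase structure of Eq. (12) survives with no assumption on the profiles. Let $q^0$ be any state that approaches $q_\pm$ exponentially; its components may overlap in any way. Cut it at $x=0$, and move the halves apart so as to leave an empty interval of length $W$.

Let $\alpha(z)$ be the product of the first entries of $\mu_+(0)$ and $\mu_-(0)$ for $q^0$, and put $\beta=\mu_+(0)\mu_-(0)-\alpha$. Define

$$\Sigma=(-1,1)\cup\{k:|k|\ge1,\ |\alpha/\beta|>1\text{ at }z(k)\}.$$

**Theorem 4.** The closure of $\Sigma$ is a finite union of bounded intervals. Let $k_j$ be their endpoints, with $\varepsilon_j=+1$ at upper endpoints and $\varepsilon_j=-1$ at lower ones. There are constants $\nu,\gamma_j$ such that, for all $W>0$ outside finitely many arithmetic progressions,

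$$N(W)=\nu+\sum_j\varepsilon_j\Big\lfloor\frac{k_jW}{\pi}+\gamma_j\Big\rfloor=\frac{|\Sigma|}{\pi}W+O(1),\qquad|\Sigma|\ge2 .\tag{18}$$

*Proof.* Propagation across the empty interval gives

$$\mathcal D=\alpha e^{-iW/z}+\beta e^{iWz}.$$

For real $|z|>1$, Eq. (3) shows that $|f|^2-\|g\|^2=z^2-1>0$ for $\phi$, and likewise for $\psi$. Hence $|\alpha|>|\beta|$ there. Near $z=0$ the inequality is reversed, since $\alpha\to0$ and $\beta\to-e^{-i\theta}$. By analyticity, $|\alpha|=|\beta|$ at only finitely many real points.

If $\alpha$ and $\beta$ have a common real zero $x_0$, divide both by the appropriate power of $(z-x_0)/(z+i)$. This changes neither $N$ nor $\alpha/\beta$. Put $G=\beta e^{2ikW}/\alpha$. The real zeros of $\mathcal D$ are now the points where $G=-1$. They occur only for $W$ in finitely many arithmetic progressions, which we exclude.

With $\mathrm{Arg}$ denoting the principal value, we have

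$$\arg\mathcal D=\arg\alpha-W/z+\mathrm{Arg}(1+G)\quad\text{where }|\alpha|\ge|\beta|,$$

$$\arg\mathcal D=\arg\beta+Wz+\mathrm{Arg}(1+1/G)\quad\text{where }|\beta|\ge|\alpha|.$$

Now sum the increments in Eq. (5). Those of $\arg\alpha$, $\arg\beta$ and $\arg(z+i)$ do not depend on $W$.

At a point where dominance passes from $\alpha$ to $\beta$ as $z$ increases, write $G=e^{i\zeta}$ with $\zeta=2k_jW+\text{const}$. The remaining endpoint terms contribute

$$-2k_jW+\mathrm{Arg}\,e^{i\zeta}=\text{const}-2\pi\Big\lfloor\frac{\zeta+\pi}{2\pi}\Big\rfloor .$$

Since $k$ decreases with $z$ on $[-1,0)$ and on $(0,1]$, such a point is a lower endpoint of $\overline\Sigma$. Upper endpoints contribute with the opposite sign. This proves Eq. (18). ∎

Thus, for fixed condensates of any such shape, the asymptotic number of solitons per unit separation is never below the single-component value $2/\pi$. For the state (6) with a fixed pulse it is strictly larger, unless $|s(1)|=|s(-1)|=1$.

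### D. Two- and three-component mixtures with Gaussian pulses

Equation (1) is invariant under constant unitary rotations. A DDB preparation with amplitudes $u_{+1},u_0$ and a common width and phase difference is therefore a two-component problem with $u^2=u_{+1}^2+u_0^2$. A DBB preparation with two Gaussians of the same shape is a two-component problem with $A=A_0+A_{-1}$. Bright pulses of different shapes are covered by a vector $p$.

We now treat the IP data of Ref. [9], with $A=\kappa=1$ and $X_0=0$, including their tails.

*DDB arrays, $a=3,5,7$.* Here $u=\sqrt2$. After rescaling, $p=2^{-1/2}e^{-x^2/4}$ and $W=2\sqrt2\,a$. The pulse truncated to the gap has $1.25<\int p^2<1.26$.

For $1\le k\le1.03$ we find

$$I(k)=\int\frac{p^2\,dx}{k+\sqrt{k^2-p^2}}\in(0.60,0.74),$$

and the error in Eq. (16) is below $0.35$. Hence $0.25<\delta<1.09$, which gives the second column below.

| $a$ | $\Theta(k)/2\pi$ for $1\le k\le1.03$ | $N$ | Count reported in Ref. [9] |
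|---|---|---|---|
| 3 | $(2.52,\,2.75)$ | 6 | 6 |
| 5 | $(4.32,\,4.60)$ | 10 | 8 |
| 7 | $(6.127,\,6.46)$ | 14 | 12 |

For $k\ge1.03$, Eq. (16) gives $|s|<1.376$, while $|z(k)|^{-2}>1.63$. So $R<0.85$ there. All crossings in $\Sigma$ therefore lie in $(-1,1)$, and $N=2\lceil\Theta(1)/2\pi\rceil$ for the truncated pulse.

To restore the tails, we bound $M$ using $|s|\le\sqrt2$ for $|k|\ge1$.

- For $1\le|k|\le1.03$, the phase of $F$ is at least $\pi/4$ away from $2\pi\mathbb Z$. So $|F-1|>0.7$, while $1+z^2<2.64$.
- For $|k|\ge1.03$ and $|z|<1$, we have $|F-1|>0.15$.
- For $|k|\ge1.03$ and $|z|>1$, we have $|F-1|\ge z^2-1$ with $z^2>1.63$.

These bounds give $M>0.026$. On the other hand,

$$\tau\le2e^{-a^2/2}\big(a^{-1}+2\sqrt2\,a^{-2}\big)<0.015 .$$

By Theorem 3(a), the tabulated $N$ is exact for the full Gaussian.

For $a=5$ and $a=7$ the spectrum thus contains one pair more than was identified in the density plots of Ref. [9]. A plausible reason is that a pair near threshold is broad and shallow. The same difference occurs in the single-component example of that paper. There $W=10>3\pi$ gives four pairs [6,10], of which three are identified.

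*DB array, $a=7$.* Now $p=e^{-x^2/2}$ and $W=14$. The first bound of Lemma 2 gives $|s|<6.2$ and $\Theta(1)>26.17$. Equation (16) gives $\Theta(1.11)<31.12$, and $R<0.91$ for $k\ge1.11$.

On $[1,1.11]$, therefore, $\Theta$ stays inside $(8\pi,10\pi)$ and at least $0.29$ from its ends. The same three cases give $M>0.003$, whereas $\tau<10^{-10}$. Hence $N=10$, as observed in Ref. [9].

## IV. Conclusions and future perspectives

The number of solitons generated by an IRP with an arbitrary bright pulse is given exactly by Eq. (10). The thresholds of Zakharov and Shabat generalize to Eqs. (12)–(14), whose constants come from one linear scattering problem for the isolated pulse. A bright pulse can at most halve the production rate, while a sufficiently dense and wide one increases it without bound. Equally spaced sequences of thresholds persist for condensates of arbitrary profile.

These results concern the discrete spectrum of the homogeneous integrable model. We have not proved that the solution resolves at long times into these solitons and radiation. Such asymptotics have been derived in Ref. [18] for smooth data whose zeros lie on the unit circle. The harmonic trap and the spin-dependent interaction studied in Ref. [9] break integrability and are not covered.

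It would be interesting to learn whether the loss of solitons at inward-facing band edges, and the minimum of the production rate at equal densities, survive these two perturbations. A second question is which sets of soliton velocities and amplitudes can be reached by shaping the bright pulse alone.

## References

1. Th. Busch and J. R. Anglin, Phys. Rev. Lett. **87**, 010401 (2001).
2. C. Becker *et al.*, Nat. Phys. **4**, 496 (2008).
3. C. Hamner, J. J. Chang, P. Engels, and M. A. Hoefer, Phys. Rev. Lett. **106**, 065302 (2011).
4. T. M. Bersano *et al.*, Phys. Rev. Lett. **120**, 063202 (2018).
5. A. Weller *et al.*, Phys. Rev. Lett. **101**, 130401 (2008).
6. V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973).
7. G. Biondini and B. Prinari, Stud. Appl. Math. **132**, 138 (2014).
8. A. Romero-Ros, G. C. Katsimiga, P. G. Kevrekidis, B. Prinari, G. Biondini, and P. Schmelcher, Phys. Rev. A **103**, 023329 (2021).
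9. A. Romero-Ros, G. C. Katsimiga, P. G. Kevrekidis, and P. Schmelcher, arXiv:1903.02900 (2019).
10. A. Romero-Ros, G. C. Katsimiga, P. G. Kevrekidis, B. Prinari, G. Biondini, and P. Schmelcher, Phys. Rev. A **105**, 023325 (2022); arXiv:2109.11351.
11. B. Prinari, M. J. Ablowitz, and G. Biondini, J. Math. Phys. **47**, 063508 (2006).
12. G. Biondini and D. Kraus, SIAM J. Math. Anal. **47**, 706 (2015).
13. B. Ya. Levin, *Distribution of Zeros of Entire Functions* (American Mathematical Society, Providence, 1964).
14. K. L. Cooke and P. van den Driessche, Funkcial. Ekvac. **29**, 77 (1986).
15. A. M. Kamchatnov, R. A. Kraenkel, and B. A. Umarov, Phys. Rev. E **66**, 036609 (2002).
16. G. Biondini, D. Kraus, and B. Prinari, Commun. Math. Phys. **348**, 475 (2016).
17. J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).
18. X. Geng, H. Zhang, and J. Wei, arXiv:2512.21841 (2025).
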